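# Exact maximal Lyapunov exponent and sharp control threshold of a nonlinear fiber ring resonator with balanced gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the largest Lyapunov exponent that a Kerr fiber ring, described by the Ikeda map, can reach at a given loss and mean input power. The maximum is taken over all initial fields, all detunings and all modulations of the input. It is attained by a steady state and is given by an explicit formula. This yields a necessary and sufficient condition on the loss for the ring to reach a single output intensity from every initial field at every detuning. The same formula gives the topological entropy up to an absolute additive constant and bounds the dimension of the attractor. All results are proved analytically, for every loss and input power.

**Keywords** Chaos. Ikeda map. Lyapunov exponent. Global stability. Resonators

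## 1 Introduction

The largest Lyapunov exponent measures how fast a system amplifies a small error in its state. It is usually found numerically, one orbit at a time. Such a computation cannot certify that chaos has been removed, since another initial state or a drift of the parameters may behave differently.

A standard optical example is the Ikeda map of a nonlinear ring cavity [1, 2]. Its steady states, bistability and bifurcations are classical [2-4], and analytic linear instability thresholds are known for Kerr cavities of arbitrary finesse [5]. Chaos has been proved with computer assistance at particular parameters of its saturable version [6]. Deka, Gupta and Sarma [7] obtained the map for a single fiber ring (SFR) with balanced gain and loss. They found numerically that the loss parameter $\gamma$ controls the chaos, and they computed period doubling points as a guide to the loss needed for a single output intensity. Related two-loop systems were treated in [8]. Recent simulations show that one-step stretching rates do not decide the sign of the exponent, and that weak phase control can reverse it [9].

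In this work we solve the design problem raised in [7] for all orbits and all detunings at once. We bound the exponent with an auxiliary function of the field and of the direction of its perturbation. This strategy goes back to Leonov [10] and has been developed into numerical methods [11, 12]. The idea that a simple orbit should be extremal comes from Eden's conjecture on the Lyapunov dimension [13]. Our contribution is an explicit auxiliary function that is sharp at every loss and power. To our knowledge, neither the resulting maximum nor global stability up to the bistability threshold has been established before.

Sec. 2 describes the model. Sec. 3 states, proves and discusses the results, and Sec. 4 concludes.

## 2 The Model

The coupler of [7] has the transfer matrix

$$M=\frac1{\sqrt2}\begin{pmatrix}e^{\gamma}&i\\ i&e^{-\gamma}\end{pmatrix},$$

and its lossy output is returned to the lossy input through a Kerr fiber. We keep the linear phase (detuning) $\phi$, which is set to zero in [7], and let both it and the input vary between round trips. The ring field obeys

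$$E_{j+1}=A_j+BE_je^{i(\phi_j+|E_j|^2)},\qquad A_j=\frac{iE_{in,j}}{\sqrt2},\qquad B=\frac{e^{-\gamma}}{\sqrt2}=e^{-\kappa}.\tag{1}$$

Here $A_j$ and $\phi_j$ are arbitrary prescribed sequences, and any $B\in(0,1)$ is allowed. Let $F_n$ be the map $E_0\mapsto E_n$ of the real plane. The largest Lyapunov exponent and the mean input power are

$$\lambda_1=\limsup_{n\to\infty}\frac1n\ln\|DF_n(E_0)\|,\qquad \bar P=\limsup_{n\to\infty}\frac1n\sum_{j<n}|A_j|^2.$$

A perturbation $v_j$ of the field evolves by

$$v_{j+1}=Be^{i(\phi_j+|E_j|^2)}\left[v_j+2i\,\mathrm{Re}(\bar E_jv_j)\,E_j\right].\tag{2}$$

This real linear map has determinant $B^2$.

By *constant drive* we mean $A_j=A$ and $\phi_j=\phi$, with power $P=|A|^2=|E_{in}|^2/2$. Then $F_n=F^n$ for a diffeomorphism $F$, which maps the disc $\mathcal D=\{|E|\le\sqrt P/(1-B)\}$ into itself. The global attractor is $\mathcal A=\bigcap_nF^n(\mathcal D)$.

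We recall the classical description of the steady states. Put

$$G(\psi)=1+B^2-2B\cos\psi=2B(\cosh\kappa-\cos\psi),\qquad T(\psi)=\cos\psi+\frac{P\sin\psi}{G(\psi)}.$$

The fixed points of $F$ are $E=A/(1-Be^{-i\psi})$, with intensity $P/G(\psi)$, where

$$\phi+\psi+P/G(\psi)\in2\pi\mathbb Z.\tag{3}$$

By Eq. (2), the Jacobian at such a point has trace $2B\,T(\psi)$.

Since $T(0)=1$, $T'(0)>0$ and $T(\pi)=-1$, the maximum of $T$ on $[0,\pi]$ exceeds 1 and is attained at an interior point $\psi_*$. Define $\ell_*>0$ by $\cosh\ell_*=T(\psi_*)$, and set

$$\boxed{\;\Lambda(P,B)=\ell_*-\kappa=\ln B+\operatorname{arcosh}\max_{0\le\psi\le\pi}\left[\cos\psi+\frac{P\sin\psi}{1+B^2-2B\cos\psi}\right].}\tag{4}$$

Write $I_*=P/G(\psi_*)$ and $\phi_*=-\psi_*-I_*$. At the detuning $\phi_*$ there is a fixed point $E_*$ with multipliers $Be^{\pm\ell_*}$, so its exponent is $\Lambda$.

## 3 Results and Discussions

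The main result is that no orbit, under any modulation of the same mean power, is more unstable than $E_*$.

**Theorem 1.** *For each $B\in(0,1)$ and $P>0$ there are constants $\mu,C>0$ such that, for all sequences $A_j,\phi_j$, all $E_0$ and all $n$,*

$$\ln\|DF_n(E_0)\|\le n\Lambda(P,B)+\mu\sum_{j<n}\left(|A_j|^2-P\right)+C\left(|E_0|+|E_0|^2\right).\tag{5}$$

*Hence the maximum of $\lambda_1$ over all initial fields, detunings and inputs with $\bar P\le P$ is exactly $\Lambda(P,B)$.*

*Proof.* We bound the stretching in each round trip by the injected power plus a telescoping term.

*Step 1: a frame that follows the perturbation.* For $\zeta=x+iy$, define $\ell\in\mathbb R$, $\epsilon\in[0,\pi)$ and $\zeta^+$ by

$$e^{\ell+i\epsilon}=1+2ix\bar\zeta=1+2xy+2ix^2,\qquad \zeta^+=x^++iy^+=e^{i\epsilon}\zeta.\tag{6}$$

The number $1+2ix\bar\zeta$ never vanishes. Multiplying it by $\zeta$ shows that $x^+=e^{-\ell}x$. Also $|e^{\ell+i\epsilon}-1|^2=4x^2|\zeta|^2$. Thus

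$$x^+=e^{-\ell}x,\qquad 2x^2=e^\ell\sin\epsilon,\qquad |\zeta|^2\sin\epsilon=\cosh\ell-\cos\epsilon.\tag{7}$$

Along an orbit with $v_0\ne0$, put $\zeta_j=\bar E_jv_j/|v_j|$. Eq. (2) becomes $v_{j+1}=Be^{i(\phi_j+|E_j|^2)}e^{\ell_j+i\epsilon_j}v_j$. Eq. (1) then gives $\zeta_{j+1}=\bar A_jv_{j+1}/|v_{j+1}|+B\zeta_j^+$. Therefore

$$\ln\frac{|v_{j+1}|}{|v_j|}=\ell_j-\kappa,\qquad |\zeta_{j+1}-B\zeta_j^+|=|A_j|.\tag{8}$$

The detuning and the phase of the input have dropped out.

*Step 2: the constants.* Put

$$c=\cos\psi_*,\quad s=\sin\psi_*,\quad \rho=e^{\ell_*},\quad \Delta=\cosh\ell_*-c,\quad K=\cosh\kappa-c.$$

The relations $T(\psi_*)=\cosh\ell_*$ and $T'(\psi_*)=0$ give

$$I_*=\frac\Delta s,\qquad \frac PB=2KI_*,\qquad g:=\frac{c\Delta}{s^2}=1+\frac\Delta K>1.\tag{9}$$

In particular $0<c<1$ and $c\cosh\ell_*>1$, so $\rho c>1$. Since $\rho-c>\rho c-1$, we can define $\beta>0$ by

$$e^\beta=\frac{\rho-c}{\rho c-1}.$$

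Direct expansion gives

$$\cosh\beta-c=\frac{s^2(\rho^2-2c\rho+1)}{2(\rho-c)(\rho c-1)}=\frac{s^2\Delta}{2c\Delta-s^2}=\frac{\Delta}{2g-1}.$$

This is less than $K=\Delta/(g-1)$, so $\beta<\kappa$. The following constants are therefore positive:

$$a=2(\cosh\kappa-\cosh\beta)=\frac{2Kg}{2g-1},\qquad b=e^\kappa-e^\beta,\qquad \nu=\frac{s}{2K\sinh\ell_*}.$$

Since $|\zeta^+|=|\zeta|$, expanding the squares shows that for all $\zeta,\zeta'$,

$$\frac{|\zeta'-B\zeta^+|^2}{B}=a|\zeta|^2+b\left(|\zeta'|^2-|\zeta|^2\right)+\left|e^{\beta/2}\zeta'-e^{-\beta/2}\zeta^+\right|^2.\tag{10}$$

*Step 3: an inequality in two variables.* For $\ell>0$ and $0<t\le1$ define

$$J(\ell,t)=\frac{\cosh\ell-\sqrt{1-t^2}}{t},\qquad Q(\ell,t)=\sqrt{2t}\,\sinh\frac{\ell+\beta}{2}.$$

A star denotes the value at $(\ell_*,s)$, so $J_*=I_*$. Put

$$L=2\nu Q_*,\qquad H=\nu aJ+LQ,\qquad \delta=\ell_*-H_*.$$

We claim that

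$$\delta>0,\qquad\text{and}\qquad \ell\le\delta+H(\ell,t)\ \text{ with equality only at }(\ell_*,s).\tag{11}$$

We first find the gradient of $H$ at $(\ell_*,s)$. Given $(\ell,t)$, take $\epsilon=\arcsin t$, $x=\sqrt{e^\ell t/2}$ and $y=(e^\ell\cos\epsilon-1)/(2x)$. These satisfy Eq. (6), and $y^+=(e^\ell-\cos\epsilon)/(2x)$. Eq. (10) with $\zeta'=\zeta$ reads

$$p:=2(\cosh\kappa-\cos\epsilon)J=aJ+Q^2+\left(e^{\beta/2}y-e^{-\beta/2}y^+\right)^2.$$

By the choice of $\beta$, the last bracket vanishes at $(\ell_*,s)$. At that point we therefore have

$$aI_*+Q_*^2=P/B,\qquad \nabla H=\nu\nabla p.\tag{12}$$

There $\partial_\ell p=1/\nu$, and $\partial_\epsilon\ln p=s/K+s/\Delta-c/s=0$ by Eq. (9). So $\partial_\ell H=1$ and $\partial_tH=0$ at $(\ell_*,s)$.

Next, Eqs. (9) and (12) give

$$H_*=\nu I_*(4K-a)=\frac{\Delta}{\sinh\ell_*}\,\frac{3g-2}{2g-1}.$$

We have $2(1-c)=2s^2/(1+c)<s^2/c=\Delta/g$ and $\ell_*>2\tanh(\ell_*/2)$. Hence

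$$\ell_*\sinh\ell_*>2(\cosh\ell_*-1)=2\Delta-2(1-c)>\Delta\,\frac{2g-1}{g}\ge\Delta\,\frac{3g-2}{2g-1},$$

where the last inequality is $(g-1)^2\ge0$. This proves $\delta>0$, that is, $q:=\ell_*/H_*>1$.

The functions $\cosh\ell-1$, $1-\sqrt{1-t^2}$ and $\sinh((\ell+\beta)/2)$ have nonnegative Taylor coefficients. Throughout its domain $H$ is therefore a convergent sum

$$H(\ell,t)=H_*\sum_iw_i\,(\ell/\ell_*)^{m_i}(t/s)^{k_i},\qquad w_i>0,\quad\sum_iw_i=1.$$

Since $s<1$, the series may be differentiated termwise at $(\ell_*,s)$. The gradient found above gives $\sum w_im_i=q$ and $\sum w_ik_i=0$.

We now apply the weighted arithmetic-geometric mean inequality, as in geometric programming [14], and then Bernoulli's inequality:

$$H(\ell,t)\ge H_*(\ell/\ell_*)^q\ge H_*\left[1+q(\ell/\ell_*-1)\right]=\ell-\delta.$$

Equality in the second step forces $\ell=\ell_*$. Equality in the first then forces $t=s$, because different powers of $t$ occur. This proves (11).

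*Step 4: an inequality for every state.* Define

$$\Phi(X)=\begin{cases}LX,&0\le X\le1/L,\\ 1+\ln(LX),&X\ge1/L,\end{cases}$$

so that $\Phi'(X)=\min(L,1/X)$. For $\zeta\in\mathbb C$ put $X=e^{\beta/2}|x|$, $X^+=e^{-\beta/2}|x^+|$ and

$$d(\zeta)=\delta+\nu a|\zeta|^2+\Phi(X)-\Phi(X^+)-\ell.\tag{13}$$

The function $d$ is continuous. We claim that $d\ge0$, and that $d(\zeta)=0$ implies $|\zeta|^2=I_*$.

If $x=0$, then $\ell=0$ and $d\ge\delta$. Otherwise put $t=\sin\epsilon$ and $Y=e^{-\ell}X=e^\beta X^+>X^+$. Eq. (7) gives

$$X=\sqrt{t/2}\,e^{(\ell+\beta)/2},\qquad X^+=\sqrt{t/2}\,e^{-(\ell+\beta)/2}.$$

For $\ell>0$ it also gives $X-X^+=Q(\ell,t)$ and $|\zeta|^2\ge J(\ell,t)$. There are four cases.

(i) Suppose $\ell\le0$. Then $\Phi(Y)-\Phi(X)\le\ln(Y/X)=-\ell$. As $\Phi(X^+)\le\Phi(Y)$, we get $d\ge\delta$.

(ii) Suppose $\ell>0$ and $LY\ge1$. Then $\Phi(X)-\Phi(Y)=\ell$, and again $d\ge\delta$.

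(iii) Suppose $\ell>0$ and $LX\le1$. Then $d=\nu a(|\zeta|^2-J)+(\delta+H-\ell)$. By (11) this is nonnegative, and it vanishes only if $|\zeta|^2=J_*=I_*$.

(iv) Suppose $LY<1<LX$. Put $\tau=\ln(LX)\in(0,\ell)$, $\tilde\ell=\ell-\tau$ and $\tilde t=te^{-\tau}$. Then $Q(\tilde\ell,\tilde t)=1/L-X^+$, so

$$\Phi(X)-\Phi(X^+)-\ell=LQ(\tilde\ell,\tilde t)-\tilde\ell.$$

We have $\tilde te^{-\tilde\ell}=te^{-\ell}$, and so the formula

$$J(\ell,t)=\frac{(1-e^{-\ell})^2}{2te^{-\ell}}+\frac{t}{1+\sqrt{1-t^2}}$$

shows that $J(\tilde\ell,\tilde t)<J(\ell,t)$. Hence $d>\delta+H(\tilde\ell,\tilde t)-\tilde\ell\ge0$. This proves the claim.

*Step 5: summation.* Apply Eq. (10) with $\zeta=\zeta_j$ and $\zeta'=\zeta_{j+1}$. Its left side is $|A_j|^2/B$ by Eq. (8). Its last term is at least $(X_{j+1}-X_j^+)^2$, and

$$\nu(X_{j+1}-X_j^+)^2\ge L|X_{j+1}-X_j^+|-\nu Q_*^2\ge\Phi(X_{j+1})-\Phi(X_j^+)-\nu Q_*^2.$$

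Set $\mu=\nu/B$ and introduce the auxiliary function

$$W(\zeta)=\nu b|\zeta|^2+\Phi\left(e^{\beta/2}|\mathrm{Re}\,\zeta|\right)\ge0.$$

Eliminating $\Phi(X_j^+)$ with Eq. (13), we obtain

$$\mu|A_j|^2\ge\ell_j+d(\zeta_j)+W(\zeta_{j+1})-W(\zeta_j)-\delta-\nu Q_*^2.$$

By Eq. (12), $\delta+\nu Q_*^2=\ell_*-\mu P$. Summing over $j<n$ and using Eq. (8) gives

$$\ln\frac{|v_n|}{|v_0|}\le n\Lambda+\mu\sum_{j<n}\left(|A_j|^2-P\right)+W(\zeta_0)-\sum_{j<n}d(\zeta_j).\tag{14}$$

Since $d\ge0$ and $W(\zeta_0)\le\nu b|E_0|^2+Le^{\beta/2}|E_0|$, this proves (5). The fixed point $E_*$ attains the value $\Lambda$. ∎

The zero of $\Lambda$ settles the control problem. Define

$$P_c(B)=\frac{8B(1-u^2)^{3/2}}{u^2},\qquad u=\frac{\sqrt{\cosh^2\kappa+8}-\cosh\kappa}{2}.\tag{15}$$

This is the classical threshold above which bistability is possible. The next theorem shows that below it there is no other recurrent motion of any period or amplitude.

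**Theorem 2.** *(a) If $\bar P<P_c$, any two solutions of Eq. (1) with the same sequences $A_j,\phi_j$ approach each other exponentially.*

*(b) Under constant drive, the ring has a globally asymptotically stable steady state for every detuning if and only if $P\le P_c$.*

*Proof.* We have $\Lambda\le0$ exactly when $T(\psi)\le\cosh\kappa$ on $(0,\pi)$, that is, when

$$P\le\min_{0<\psi<\pi}\frac{2B(\cosh\kappa-\cos\psi)^2}{\sin\psi}.\tag{16}$$

At the minimum, $u=\cos\psi$ solves $u^2+u\cosh\kappa-2=0$, so the minimum equals $P_c$. As $\Lambda$ increases strictly with $P$, it has the sign of $P-P_c$.

For (a), choose $P\in(\bar P,P_c)$ and integrate the bound (5) along the segment joining the two initial fields. Eq. (3) always has a solution, so this also proves (b) for $P<P_c$.

If $P>P_c$, the fixed point $E_*$ at detuning $\phi_*$ is a saddle. No steady state is then globally asymptotically stable.

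It remains to treat $P=P_c$. By (5), the maps $F^n$ are Lipschitz on each disc, uniformly in $n$. Every fixed point is therefore Lyapunov stable. For the same reason, the set $S$ of points whose orbits converge to $E^\dagger=A/(1-Be^{i(\phi+I_*)})$ is closed.

Suppose that $v_n\not\to0$ along some orbit. Eq. (14) gives $\sum d(\zeta_j)<\infty$. The orbit is bounded, so Step 4 implies $|E_j|^2\to I_*$. Then $|E_{j+1}-E^\dagger|\le B|E_j-E^\dagger|+o(1)$, and hence $E_0\in S$. Thus $DF^n\to0$ at every point outside $S$.

By dominated convergence, the images of any segment whose interior misses $S$ have length tending to zero. If $S$ is empty, join an arbitrary point to a fixed point. If $S$ is not empty, join it to a nearest point of $S$. In both cases all orbits converge to one point, which must be fixed. ∎

We now express the threshold through the loss parameter. Since $u\cosh\kappa=2-u^2>1$, we have $u>e^{-\kappa}$. Differentiating the minimum in (16) gives

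$$\frac{d\ln P_c}{d\kappa}=\frac{2\sinh\kappa}{\cosh\kappa-u}-1>0.$$

Also $P_c\sim8\kappa^3/(3\sqrt3)$ as $\kappa\to0$, and $2BP_c=1-6B^2+O(B^4)$ as $B\to0$. The equation $P_c=|E_{in}|^2/2$ therefore defines a unique critical loss $\gamma_c$, and the condition of Theorem 2(b) becomes

$$\gamma\ge\gamma_c,\qquad \gamma_c=\ln\frac{|E_{in}|^2}{\sqrt2}+\frac{6}{|E_{in}|^4}+O\left(|E_{in}|^{-8}\right)\quad\text{as }|E_{in}|\to\infty.\tag{17}$$

No period doubling can occur above $\gamma_c$. For example, the point $(E_{in},\gamma)=(4.0,\,2.53)$, located in [7] with a finite tolerance on the fluctuations, has $P=8$ and $P_c\approx8.7$. It lies strictly inside the globally stable region, which begins at $\gamma_c\approx2.45$.

At one fixed detuning, (17) is sufficient but need not be necessary. For the choice $\phi=0$ of [7], it is still an asymptotically exact envelope of the period doubling points. To see this, take

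$$\psi=-\frac\pi2,\qquad \cosh\kappa=\frac\pi2+2\pi k,\qquad P=\frac{(1+B^2)^2}{2B},\qquad k=0,1,2,\dots$$

Then Eq. (3) holds with $\phi=0$ and $T=-\cosh\kappa$, so one multiplier equals $-1$. At these points $\gamma_c-\gamma=8|E_{in}|^{-4}+O(|E_{in}|^{-8})$.

The bound $\Lambda$ is likewise asymptotically attained at every detuning. We have

$$\frac{\sin\psi}{G(\psi)}\le\frac1{1-B^2},\tag{18}$$

with equality at $\psi_\infty=\arccos(1/\cosh\kappa)$, where $G'\neq0$. For fixed $B$ and large $P$, Eq. (3) therefore has a solution within $O(1/P)$ of $\psi_\infty$. The value of $T$ there and the maximum of $T$ are both $P/(1-B^2)+O(1)$. That steady state has exponent $\Lambda-O(1/P)$.

For comparison, the norm of a single Jacobian is $B(I+\sqrt{1+I^2})$ with $I=|E|^2$ (see, e.g., [9]). Under constant drive this gives only $\lambda_1\le\operatorname{arsinh}[P/(1-B)^2]-\kappa$. At large power that estimate exceeds $\Lambda$ by $\ln[(1+B)/(1-B)]+o(1)$, and as $B\to1$ it underestimates $P_c$ by the factor $8/(3\sqrt3)$.

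Finally, $\Lambda$ measures the chaos that appears when the loss is too small.

**Theorem 3.** *Under constant drive, for all $B$, $P$ and $\phi$, the topological entropy of $F$ on $\mathcal A$ satisfies*

$$\Lambda-4<h_{top}\le\max(\Lambda,0).\tag{19}$$

*Moreover, $h_{top}\ge\ln2$ whenever $|E_{in}|^2>3\pi(1+\sqrt2\,e^\gamma)$. For $P>P_c$ the Hausdorff dimension satisfies*

$$\dim_H\mathcal A\le1+\frac{\Lambda}{\Lambda+2\kappa},\tag{20}$$

*and the right side equals the Kaplan-Yorke dimension of the saddle $E_*$.*

*Proof.* The entropy of an ergodic measure is at most the sum of its positive exponents [15], and $h_{top}$ is the supremum of these entropies [16]. The two exponents add up to $-2\kappa$, so at most one is positive. Theorem 1 now gives the upper bound in (19).

Let $\sigma_1\ge\sigma_2$ be the singular values of $DF^n$, and let $0<\theta<1$. The Douady-Oesterlé theorem [17] states that $\dim_H\mathcal A\le1+\theta$ if $\sup_{\mathcal A}\sigma_1\sigma_2^\theta<1$ for some $n$. By (5),

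$$\sigma_1\sigma_2^\theta=\sigma_1^{1-\theta}B^{2n\theta}\le\text{const}\cdot e^{n[(1-\theta)\Lambda-2\kappa\theta]}.$$

This tends to zero for $\theta>\Lambda/(\Lambda+2\kappa)$, which proves (20). The exponents of $E_*$ are $\Lambda$ and $-\Lambda-2\kappa$, which gives its Kaplan-Yorke dimension.

For the lower bounds we construct orbits from symbol sequences, in the manner of the anti-integrable method [18]. After a rotation we may take $A=\sqrt P$. Put

$$r_-=\max\left(\frac1{1+B},\frac{B}{1-B^2}\right),\qquad r_+=1+Br_-,\qquad U=(Pr_-^2,\,Pr_+^2).$$

The length of $U$ is $4BP/(1+B)$ for $B\le1/2$ and $P/(1-B^2)$ for $B\ge1/2$. In both cases

$$|U|\ge\frac{4BP}{1+B},\qquad |U|\ge\frac{BP}{1-B^2}.\tag{21}$$

For $r,r'\in(r_-,r_+)$ we have $|1-Br|<r'<1+Br$. Hence, for $I,I'\in U$ and a sign $\eta$, there is a unique point $Z=Z_\eta(I,I')$ with

$$|Z-A|^2=B^2I,\qquad |Z|^2=I',\qquad \operatorname{sgn}\operatorname{Im}Z=\eta.$$

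It depends continuously on $I$ and $I'$.

Call an integer $k$ admissible if $U_k=[2\pi(k-1)-\phi,\,2\pi(k+1)-\phi]$ lies in $U$. The number $N$ of admissible integers is at least $|U|/(2\pi)-3$. Suppose $N\ge1$, and take any periodic sequence of admissible integers $k_j$ and signs $\eta_j$. On sequences $I_j\in U_{k_j}$ of the same period, consider the map

$$I_j\mapsto2\pi k_j-\phi+\arg(Z_{j+1}-A)-\arg Z_j,\qquad Z_j=Z_{\eta_j}(I_{j-1},I_j),$$

with arguments in $(-\pi,\pi)$. It sends a finite product of closed intervals continuously into itself, so it has a fixed point by Brouwer's theorem. At that fixed point $F(Z_j)=Z_{j+1}$ for all $j$.

Let $\Sigma\subset\mathcal A$ be the closure of all these periodic orbits. It avoids the real axis, because the union of the admissible $U_k$ is a compact subset of $U$. The functions

$$\operatorname{sgn}\operatorname{Im}Z\qquad\text{and}\qquad\frac{|Z|^2+\phi-\arg(F(Z)-A)+\arg Z}{2\pi}$$

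are continuous on $\Sigma$, and at $Z_j$ they equal $\eta_j$ and $k_j$. Periodic sequences are dense in the full shift on $2N$ symbols, so this shift is a factor of $F|_\Sigma$. Thus $h_{top}\ge\ln(2N)$.

It follows that $e^{h_{top}}\ge|U|/\pi-6$, and this holds trivially when $N=0$. By (18) and (21),

$$e^\Lambda<2B\cosh\ell_*<2+2|U|\le(2+14\pi)e^{h_{top}}<e^{4+h_{top}},$$

which completes (19). Finally, the stated condition on $E_{in}$ is $4BP/(1+B)>6\pi$, and by (21) it forces $N\ge1$. ∎

Theorems 2 and 3 confine the transition, at every detuning, to a window of $\gamma$ whose width tends to $\ln3\pi\approx2.24$ at large input. Above this window all orbits converge. Below it there is a chaotic invariant set, although that set need not be attracting. We do not locate the exact onset of chaos inside the window for a given detuning.

## 4 Conclusions

Among all motions of the SFR resonator with a given mean input power, a steady state has the largest Lyapunov exponent, and Eq. (4) gives its value. The numerical design rule of [7] can therefore be replaced by the exact condition $\gamma\ge\gamma_c$, which is necessary and sufficient for global stability at all detunings. For $\gamma>\gamma_c$ the ring also forgets its initial field under any modulation of the same mean power and any phase noise. The same formula determines the topological entropy to within an additive constant of 4 and bounds the dimension of the attractor.
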